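\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\check R}
\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathbf C}
\newcommand{\SSS}{\mathbf S}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mean}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\begin{document}

\begin{center}
{\Large\bf Norms of nested Bethe vectors for the Belavin model
in its face formulation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The polarization-free generators of the elliptic face model
associated with the Belavin model give explicit nested Bethe vectors.
We compute the norms of these vectors for every rank and every real,
non-integer crossing parameter. Averaged over the heights, the norm is a
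product of theta functions times the Jacobian of the Bethe equations,
provided the inner levels of the nesting are non-degenerate. This gives a
criterion for the vectors to be non-zero, and a single determinant for the
diagonal form factors of a one-site projector.
\end{abstract}

\section{Introduction}

A calculation of form factors by the algebraic Bethe ansatz needs both an
explicit form of the eigenvectors and their normalization. For the first task
Maillet and Sanchez de Santos \cite{ms} introduced the F basis, in which the
creation operators carry no polarization clouds. The method was extended to the
rational $sl(n)$ chain in \cite{abfr}. Albert and Ruhlig \cite{ar} carried it
over to the face model attached to Belavin's elliptic $R$-matrix
\cite{belavin}. They found the creation operators, with recursively defined
coefficients, and expressed the off-shell nested Bethe vectors through $sl(2)$
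blocks. They left open the passage to form factors. Their formula does not
show whether a vector is non-zero once the Bethe equations are imposed.
Closely related Gelfand--Tsetlin bases have since been described by elliptic
weight functions \cite{konno,km}. The eigenvalue problem is treated in
\cite{billey,hsy}.

For the second task the guide is Gaudin's hypothesis \cite{gaudin} that the
norm is the Jacobian of the Bethe equations. It was proved for $sl(2)$ by
Korepin \cite{korepin} and for $sl(3)$ by Reshetikhin \cite{resh}. Rational
and trigonometric models of higher rank are treated in \cite{tv,hlprs1,hlprs2}.
The elliptic results known to us have rank one and rational crossing parameter.
They concern the cyclic SOS model \cite{lt} and, up to an undetermined factor,
the eight-vertex model \cite{szz}. An added difficulty in the elliptic case is
that the pairing of two Bethe vectors is a non-constant function of the heights.

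Here we complete the resolution of the hierarchy in \cite{ar} by resolving it
for the norm as well. Our main result, Eq.~(\ref{norm}), proves Gaudin's
hypothesis for the elliptic model of any rank, with all prefactors. It holds
for rational and irrational crossing parameter and includes the homogeneous
chain. From \cite{korepin,hlprs1} we take the ideas of treating logarithmic
derivatives of the vacuum eigenvalue as free variables and of deducing zeros of
the norm from orthogonality. Two further observations make them work here.
First, at rational crossing parameter the free variables are realized by longer
chains of the same model. Second, orthogonality forces the norm to vanish on the
whole zero set of the Jacobian, so that one level of the nesting can be treated
at a time.

Section 2 fixes the model. In Section 3 we put the generators of \cite{ar} into
product form, and in Section 4 we construct the right and left Bethe vectors.
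The norm formula is stated and proved in Section 5. Section 6 concludes.

\section{The face formulation of the Belavin model}

A vertex--face map takes the Belavin model to the $A^{(1)}_{n-1}$ face model
of \cite{jmo}. As in \cite{ar}, we work with the latter throughout.

Let $\theta$ be the odd theta function with zero set $\Gamma=\Z+\tau\Z$,
normalized by $\theta'(0)=1$ and satisfying $\theta(u+1)=-\theta(u)$. For a
crossing parameter $\eta\notin\Gamma$ put
\begin{equation}
b(u)=\frac{\theta(u)}{\theta(u+\eta)},\quad
c(u,x)=\frac{\theta(\eta)\theta(x-u)}{\theta(x)\theta(u+\eta)},\quad
g(x)=\frac{\theta(x+\eta)\theta(x-\eta)}{\theta(x)^2}.
\end{equation}
We also use $e(u)=b'(u)/b(u)$ and $f(u,x)=c(u,x)/b(u)=-f(-u,-x)$.

The colours are $\al=1,\dots,n$. A height is a vector $a\in\mathbb C^n$ with
$a_{\al\bt}=a_\al-a_\bt\notin\eta\Z+\Gamma$ for $\al\ne\bt$. We write
$\hat\al$ for $\eta$ times the $\al$-th unit vector, and
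$\hat w=\sum_i\hat w_i$ for a word $w$ in the colours. The weights are
\begin{equation}\label{R}
\R(u|a)|\al\bt\rangle=
\begin{cases}
|\al\al\rangle, & \al=\bt,\\
c(u,a_{\al\bt})|\al\bt\rangle+b(u)|\bt\al\rangle, & \al<\bt,\\
c(u,a_{\al\bt})|\al\bt\rangle+b(u)g(a_{\al\bt})|\bt\al\rangle, & \al>\bt.
\end{cases}
\end{equation}
They have period 1 in each $a_\al$. On words, let $\R_i(u)$ act on the letters
$i,i+1$ with height $a+\hat w_1+\dots+\hat w_{i-1}$. Then
\begin{gather}
\R_i(u)\R_{i+1}(u+v)\R_i(v)=\R_{i+1}(v)\R_i(u+v)\R_{i+1}(u),\notag\\
\R_i(u)\R_i(-u)=1,\qquad \R_i(0)=1,\label{ybe}
\end{gather}
and $\R_i$, $\R_j$ commute for $|i-j|>1$.

In \cite{jmo} these relations are established for the symmetric weights, in
which both terms with $b$ carry the factor $g^{1/2}$. The two versions are
conjugate by the diagonal matrix $\rho^{1/2}$, where
\begin{equation}
\rho(w|a)=\prod_{i<j,\ w_i>w_j}g\bigl(a_{w_iw_j}+(p_i-p_j)\eta\bigr)
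\end{equation}
and $p_i$ counts the earlier letters equal to $w_i$. Indeed, a step
$\al\bt\to\bt\al$ with $\al>\bt$ divides $\rho$ by exactly the factor $g$ in
(\ref{R}). The gauge used in \cite{ar} is another diagonal one.

Each position in a word is occupied by a \emph{line}, labelled by its spectral
parameter. The operator $\R_i(x-y)$ crosses a line $x$ with its right neighbour
$y$. In a term with $b$, called a \emph{transmission}, each line keeps its
colour. In a term with $c$ the lines exchange colours. By (\ref{ybe}) the
operator leading from one ordering of the lines to another depends only on the
permutation. We use it to identify the spaces of all orderings. Thus
$\langle w'|w\rangle_a$ denotes the pairing of two words, each written in its
own ordering, and a subscript on a letter names its line.

Since $g$ is even, (\ref{R}) gives the rotation symmetry
\begin{equation}\label{rot}
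\langle w'|w\rangle_a=\langle\overline w|\overline{w'}\rangle_{-a-\hat w},
\end{equation}
where a bar reverses a word together with its ordering. It is immediate for one
crossing and extends to products.

For a chain of sites $z_1,\dots,z_N$ the monodromy matrix is
\begin{equation}
\langle w'|T_{\al\bt}(u|a)|w\rangle=\langle w',\al_u|\bt_u,w\rangle_a .
\end{equation}
In a product, whatever stands to the right of $T_{\al\bt}(u|a)$ is taken at
height $a+\hat\bt$. For $\al,\bt<n$ set $B_\bt=T_{n\bt}$ and
$C_\al=T_{\al n}$. On $\Omega=|n\dots n\rangle$ one has
\begin{equation}\label{vac}
T_{nn}\Omega=\Omega,\quad C_\al\Omega=0,\quad
T_{\al\bt}(u)\Omega=\delta_{\al\bt}\,r(u)\Omega,\quad
r(u)=\prod_{i=1}^N b(u-z_i).
\end{equation}

\section{The F basis}

Formulas involving the F basis require $z_i-z_j\notin\{0,\pm\eta\}+\Gamma$ for
$i\ne j$. Elsewhere no such condition is imposed.

Let $I$ be a colouring of the sites. Denote by $\langle I|$ the corresponding
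covector in an ordering with non-decreasing colours, and by $|I)$ the vector in
an ordering with non-increasing colours. The order within a block of equal
colours is immaterial by (\ref{R}). The $\langle I|$ are the rows of the
$F$-matrix of \cite{abfr,ar}. As in \cite{abfr}, the $|I)$ give its inverse.

We shall use one rule repeatedly. \emph{Suppose a line is moved past lines none
of which has colour $\ga$. If it arrives with colour $\ga$, then it started with
that colour and every crossing is a transmission.}

To evaluate $\langle I|J)$, move the lines with $I_i=n$ to the far right,
beginning with the rightmost. The remaining rearrangement does not touch them,
so they must arrive with colour $n$. By the rule, none can start to the right of
the block $J=n$. They therefore form this block, and only transmissions occur.
Continuing with the lower colours gives
\begin{equation}\label{orth}
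\langle I|J)=\delta_{IJ}\,\rho(J|a)\Delta(J),\qquad
\Delta(J)=\prod_{J_i>J_l}b(z_i-z_l),
\end{equation}
where $\rho(J|a)$ refers to the non-increasing word. The F basis is therefore
$|J\rangle=|J)/(\rho(J|a)\Delta(J))$.

Let $m_\delta$ be the number of sites of colour $\delta$ in $J$, and let
$E^{(i)}_{\al\ga}$ change the label $J_i$ from $\ga$ to $\al$. The creation
operators are
\begin{multline}\label{B}
B_\bt(u|a)|J\rangle=Y_\bt\prod_{l:\,J_l<n}b(u-z_l)\\
\times\sum_{\bt=\ga_0<\dots<\ga_k=n}\ \sum_{i_1,\dots,i_k}\
\prod_{p=1}^k
\frac{c(z_{i_{p+1}}-z_{i_p},a_{\bt\ga_p})\,E^{(i_p)}_{\ga_{p-1}\ga_p}}
{\prod_{l:\,\ga_{p-1}\le J_l<\ga_p}b(z_{i_p}-z_l)}\;|J\rangle .
\end{multline}
Here $J_{i_p}=\ga_p$, $z_{i_{k+1}}=u$ and
$Y_\bt=\prod_{\delta<\bt}\prod_{q=0}^{m_\delta-1}g(a_{\bt\delta}-q\eta)$.

To derive (\ref{B}) we evaluate $\langle I,n_u|\bt_u,J)$ in the same way. Call
the line in the first position \emph{active}. It has colour $\bt$ and is
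initially the line $u$. Treat the colours $\ga=n,\dots,\bt+1$ in turn.

By the rule, the lines that end with colour $\ga$ lie among the active line and
the block $J=\ga$. Their number is the size of the block. So either they form
the block, or the active line $x$ replaces one site $z_i$, which we may put
first in the block. In the latter case the rest of the block is transmitted.
Then $x$ crosses $z_i$ with weight $c(x-z_i,a_{\bt\ga})$ and is transmitted
through the lower colours, while $z_i$ becomes active. For $\ga=n$ this case is
forced. After $\ga=\bt+1$ the remaining word is non-increasing and (\ref{orth})
applies.

Each chain of sites thus gives one configuration, of weight
\[
\rho(\bt J|a)\prod_{p}c(z_{i_{p+1}}-z_{i_p},a_{\bt\ga_p})
\prod_{J_l<n}b(u-z_l)\prod_{I_i>J_l}b(z_i-z_l).
\]
Division by $\rho(J|a+\hat\bt)\Delta(J)$ yields (\ref{B}).

\noindent\underline{Remark}: The products in (\ref{B}) replace the recursively
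defined coefficients of \cite{ar}. They are the elliptic counterpart of Eq.~(42)
of \cite{abfr}.

\section{Bethe wavevectors}

Let $t=(t_1,\dots,t_M)$ be lines carrying colours below $n$. They form the
\emph{inner chain}, whose weights do not involve $a_n$. Define
\begin{align}
\BB(t|a)|w\rangle&=B_{w_1}(t_1|a)B_{w_2}(t_2)\cdots B_{w_M}(t_M)\,\Omega,\\
\langle w|\CC(t|a)&=\Omega^{*}\,C_{w_1}(t_1|a-M\hat n)C_{w_2}(t_2)\cdots
C_{w_M}(t_M),
\end{align}
with $\Omega^*=\langle n\dots n|$. These maps between the inner and the outer
chain do not depend on the ordering of $t$, because lines of colour $n$ cross
trivially.

Fix positive multiplicities $m_1,\dots,m_n$ with sum $N$. Let $t^k$ be a list of
$M_k=m_1+\dots+m_k$ parameters, with $t^n=z$ and $t^0=\emptyset$. The Bethe
vectors are defined recursively by
\begin{equation}\label{psi}
\psi(a)=\BB(t|a)\,\Phi(a),\qquad \psi^*(a)=\Phi^*(a)\,\CC(t|a).
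\end{equation}
Here and below $t=t^{n-1}$ and $M=M_{n-1}$, and $\Phi,\Phi^*$ are the Bethe
vectors of the inner chain with $n-1$ colours. For one colour both equal 1.

\subsection*{Components}

Apply (\ref{B}) to $\Omega$ with the operators in non-increasing order of
colour. When $B_\bt$ acts, no site has a colour strictly between $\bt$ and $n$,
so only $k=1$ contributes. The factors $Y_\bt$ multiply to $\rho$. For a
colouring $J$ of the inner chain we obtain
\begin{gather}
\langle I|\BB(t|a)|J\rangle=\frac{\prod_{J_j>I_l}b(t_j-z_l)}{\Delta(J)}
\prod_{\bt<n}Z(t_{J=\bt}\,|\,z_{I=\bt}\,|\,a_{\bt n}),\label{comp}\\
Z(x|y|h)=\sum_{\sigma}\prod_p\Bigl[c\bigl(x_p-y_{\sigma(p)},h+(p-1)\eta\bigr)
\prod_{q>p}\frac{b(x_p-y_{\sigma(q)})}{b(y_{\sigma(p)}-y_{\sigma(q)})}\Bigr],
\notag
\end{gather}
where $\sigma$ runs over permutations and $\Delta(J)$ is formed with the $t_j$.
Multiplying these matrices over the levels gives $\psi_I=\langle I|\psi\rangle$.
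This is the resolution into $sl(2)$ blocks of \cite{ar}, in our gauge.

From now on the multiplicities are assumed to be \emph{balanced}:
\begin{equation}\label{bal}
(m_\al-m_\bt)\,\eta\in\Z\qquad\text{for all }\al,\bt .
\end{equation}
This says that the heights close around the chain, so that a shift by $\hat w$
does not change the weights. For irrational $\eta$ it is the usual zero weight
condition.

By (\ref{rot}), applied at each level, $\psi^*(a)$ is then the rotated image of
$\psi(-a)$, the latter being built with all lists reversed. In particular
$\psi^*(a)|I)=\psi_I(-a)$, and
\begin{equation}\label{dens}
\psi^*(a)\psi(a)=\sum_I\frac{\psi_I(-a)\,\psi_I(a)}{\rho(I|a)\,\Delta(I)} .
\end{equation}

\subsection*{Eigenvectors}

For non-zero twists $\kappa_\al$ the transfer matrix acts on functions of the
height by
\begin{align}
(\TT(u)\psi)(a)&=\sum_\al\kappa_\al T_{\al\al}(u|a)\,\psi(a+\hat\al),\notag\\
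(\psi^*\TT(u))(a)&=\sum_\al\kappa_\al\,\psi^*(a-\hat\al)\,
T_{\al\al}(u|a-\hat\al).\label{transfer}
\end{align}
The Bethe equations, for $1\le k\le n-1$, are
\begin{equation}\label{bae}
\EE^k_j:=\frac{\kappa_k}{\kappa_{k+1}}\,
\frac{\prod_i b(t^k_j-t^{k+1}_i)}{\prod_l b(t^{k-1}_l-t^k_j)}
\prod_{l\ne j}\frac{b(t^k_l-t^k_j)}{b(t^k_j-t^k_l)}=1 .
\end{equation}
A solution is \emph{admissible} if every factor $b$ in (\ref{bae}) is finite and
non-zero. For such a solution $\TT\psi=\Lambda\psi$ and
$\psi^*\TT=\Lambda\psi^*$, where
\begin{equation}\label{eig}
\Lambda(u)=\frac{\kappa_n}{\prod_j b(t_j-u)}
+\frac{r(u)\,\Lambda_{\rm in}(u)}{\prod_j b(u-t_j)} .
\end{equation}
Here $\Lambda_{\rm in}$ is the eigenvalue of the inner chain, and
$\Lambda=\kappa_1$ for one colour. At zero weight this is the nested Bethe
ansatz of \cite{billey,hsy}. We give a derivation, since we need both the
intermediate formulas and the general case (\ref{bal}).

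Put $t^+=t\cup\{u\}$, and let $a'=a+\hat w$ be the height at the right end of
the resulting vector. For any inner vector $\Phi$ and $\al,\bt<n$,
\begin{align}
T_{nn}(u)\BB(t)\Phi&=\sum_{x\in t^+}
\frac{\BB(t^+\setminus x)\,\langle n_x,\cdot\,|n_u,\Phi\rangle}
{\prod_{x'\ne x}b(x'-x)},\label{act1}\\
T_{\al\bt}(u)\BB(t)\Phi&=\sum_{x\in t^+}r(x)\,c(x-u,a'_{\al n})\,
\frac{\BB(t^+\setminus x)\,\langle\,\cdot\,,\al_x|\bt_u,\Phi\rangle}
{\prod_{x'\ne x}b(x-x')}.\label{act2}
\end{align}
The dot marks the free indices of the lines $t^+\setminus x$.

For (\ref{act1}), consider words on $t^+$ with exactly one letter $n$. By the
rule of Section 3, the vectors $|w,n_x\rangle$ and the covectors
$\langle n_x,w|$ are dual bases up to the factor $\prod_{x'\ne x}b(x'-x)$.
Expand $|n_u,\Phi\rangle$ in this basis, let the line $x$ cross the sites first,
and use (\ref{vac}).

For (\ref{act2}), consider the outgoing words, which have one letter $\al$ and
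$M$ letters $n$. Here $|\al_x,n^M\rangle$ and $\langle n^M,\al_x|$ are dual up
to $\prod_{x'\ne x}b(x-x')$. Expand the outgoing covector using
$\langle\al_u,n^M|\al_x,n^M\rangle=c(x-u,a'_{\al n})$, and again let $x$ cross
the sites first.

Now let $\Phi$ satisfy the inner eigenvalue equation. The terms $x=u$ in
$\TT(u)\psi$ give $\Lambda(u)\psi$. For the terms $x=t_j$, order $t_j$ first and
let $\Phi^\al$ be the part of $\Phi$ with first letter $\al$. The pairing in
(\ref{act1}) multiplies $\Phi^\al$ by $c(u-t_j,a_{n\al})$. The pairing in
(\ref{act2}) with $\bt=\al$ is the inner operator $T_{\al\al}(t_j)$. Since
$\R(0)=1$, its image has first letter $\al$, and so
$\kappa_\al T_{\al\al}(t_j)\Phi(a+\hat\al)=\Lambda_{\rm in}(t_j)\Phi^\al(a)$.
By (\ref{bal}) we may replace $a'$ by $a$. The terms $x=t_j$ therefore add up to
\[
\Bigl[\frac{\kappa_n}{\prod_{l\ne j}b(t_l-t_j)}
-\frac{r(t_j)\Lambda_{\rm in}(t_j)}{\prod_{l\ne j}b(t_j-t_l)}\Bigr]
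\sum_{\al<n}f(u-t_j,a_{n\al})\,\BB(u,t\setminus t_j)\,\Phi^\al .
\]
The vanishing of the bracket also removes the pole of (\ref{eig}) at $t_j$.
Inductively, then, $\Lambda$ has at most the poles of $r$, and the second term
of (\ref{eig}) vanishes at the sites. For the inner chain this gives
$\Lambda_{\rm in}(t_j)=\kappa_{n-1}/\prod_l b(t^{n-2}_l-t_j)$, so the bracket
vanishes by (\ref{bae}). Finally, (\ref{rot}) exchanges the two lines of
(\ref{transfer}), which proves the statement for $\psi^*$.

\section{Norms of the Bethe wavevectors}

Let $\eta$ be real and not an integer. For a function $h$ with period 1 in each
$a_\al$, define the mean
\begin{equation}
\mean{h}=\int_{[0,1]^n}h(a^0+x)\,dx,\qquad
a^0_{\al\bt}\notin\mathbb R+\Gamma\quad(\al\ne\bt).
\end{equation}
If $\eta=P/Q$ in lowest terms, one may instead average over the $Q^n$ heights
$a^0+\eta(\Z/Q\Z)^n$ of the cyclic model. Everything below holds for either
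choice. Both means are invariant under $a\to a+\hat\al$, so the two actions
(\ref{transfer}) are adjoint. Left and right eigenvectors with different
eigenvalues therefore have mean pairing zero. As usual, we call the bilinear
pairing $\mean{\psi^*\psi}$ the norm.

The Gaudin matrix $G=(\partial\log\EE^k_j/\partial t^{k'}_l)$ is symmetric by
(\ref{bae}). Let $G_k$ be its principal block on the levels $1,\dots,k$, with
$\det G_0=1$.

\noindent\textbf{Theorem.} \emph{Let the multiplicities be balanced. Take an
admissible solution of (\ref{bae}) with $\det G_k\ne0$ for $1\le k\le n-2$.
Then}
\begin{equation}\label{norm}
\mean{\psi^*\psi}=\mathcal P\,\det G,\qquad
\mathcal P=\prod_{k=1}^{n-1}\theta(\eta)^{M_k}\,
\frac{\prod_{j,i}b(t^k_j-t^{k+1}_i)}{\prod_{j\ne l}b(t^k_j-t^k_l)} .
\end{equation}
\emph{In particular, $\psi$ and $\psi^*$ are non-zero if also $\det G\neq0$.}

For generic sites, (\ref{norm}) evaluates the mean of the explicit multiple sum
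(\ref{dens}).

The case $n=N=2$ shows the role of the mean. With $u_i=t-z_i$ and $x=a_{12}$,
the definitions give
\[
\psi^*\psi=c(u_1,x)\,c(u_1,-x-\eta)\,b(u_2)+b(u_1)\,c(u_2,x-\eta)\,c(u_2,-x).
\]
Comparison of zeros and poles shows that
$c(u,x)c(u,-x-\eta)=\theta(\eta)b(u)(e(u)-e(x))$. Hence
\begin{equation}\label{ex}
\psi^*\psi=\theta(\eta)\,r(t)\,\bigl[e(u_1)+e(u_2)-e(x)-e(x-\eta)\bigr].
\end{equation}
The first two terms in the bracket form $G$. The last two are differences of
translates of $\theta'/\theta$ and have mean zero.

We prove the general case by induction on $n$, the case $n=1$ being trivial.
In steps (i)--(v), $\eta=P/Q$ is rational.

\subsection*{(i) Long chains}

Lengthening the chain by a multiple of $Q$ at fixed $M_1,\dots,M_{n-1}$
preserves (\ref{bal}). This gives the following freedom.

\emph{Let $x_1,\dots,x_L$ have pairwise differences outside
$\{0,\pm\eta\}+\Gamma$. Any values $r(x_l)\ne0$ and $r'(x_l)$ are attained by a
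chain of some length $N+kQ$, $k\ge0$, whose sites lie outside the sets
$x_l+\eta\Z+\Gamma$.}

Indeed, each such site $z$ defines an element $(b(x_l-z),e(x_l-z))_l$ of the
connected abelian group $(\mathbb C^\times\times\mathbb C)^L$. A chain defines
the product of these elements. Since
\[
\prod_{k=0}^{2Q-1}b(u-z+k\eta)=\frac{\theta(u-z)}{\theta(u-z+2P)}=1,
\]
the chains of length divisible by $Q$ give a subgroup. The $2L$ functions
$e(x_l-z)$ and $e'(x_l-z)$ of $z$ are linearly independent, as their poles at
$z=x_l$ show. For enough sites the product map thus has a surjective
differential at some point. The subgroup is therefore open, and hence the whole
group. Multiplying by any $N$ further sites proves the claim.

\subsection*{(ii) The scalar product as a polynomial}

Consider the matrix $\SSS(s,t)=\CC(s|a)\BB(t|a)$ on inner words. Evaluate
$\langle w',n_v,\al_u|n_u,\bt_v,w\rangle$ by crossing $u$ and $v$ either before
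or after they pass the sites. This gives
\begin{multline}\label{CB}
C_\al(u)B_\bt(v)=g(a_{n\bt})B_\bt(v)C_\al(u)
+f(u-v,a_{n\bt})\,T_{nn}(v)T_{\al\bt}(u)\\
-f(u-v,a'_{n\al})\,T_{nn}(u)T_{\al\bt}(v).
\end{multline}
Remove the operators $C$ one at a time using (\ref{CB}), (\ref{act2}),
(\ref{act1}) and (\ref{vac}). Each removal produces exactly one factor $r(x)$,
and the parameter $x$ then disappears from the remaining operators. Hence
\begin{equation}\label{sum}
\SSS(s,t)=\sum_{A\subset s\cup t,\ |A|=M}W_A(s,t|a)\prod_{x\in A}r(x).
\end{equation}
The meromorphic matrices $W_A$ do not involve the $z_i$. They depend on $N$
only through $a'$, that is, through $N\eta$ modulo 1. They are therefore the
same for all chains of step (i).

Put $r_j=r(t_j)$ and write $r(s_j)=r_j+(s_j-t_j)d_j$, so that $d_j=r'(t_j)$ at
$s_j=t_j$. Then (\ref{sum}) becomes a homogeneous polynomial of degree $M$ in
the $r_j$ and $d_j$, of degree at most one in each $d_j$.

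Its coefficients are holomorphic near an admissible point $s=t$. To see this,
use (i) to choose as many chains as there are monomials, in such a way that the
matrix of values of the monomials is invertible at that point. Near the point,
the coefficients are then holomorphic linear combinations of the matrices
$\SSS$ of these chains. Those matrices are holomorphic there, being sums of
products of the weights (\ref{R}).

\subsection*{(iii) The leading coefficient}

Set $s=t$. Take $z_j=t_j$ for $j\le M$ and the other sites generic. Then
\[
r_j=0,\qquad
d_j=\frac1{\theta(\eta)}\prod_{l\ne j}b(t_j-t_l)\prod_{i>M}b(t_j-z_i),
\]
so that only the monomial $d_1\cdots d_M$ survives.

We can also evaluate $\SSS$ directly. The transposition of two lines with equal
parameters is conjugate to $\R(0)=1$. Moving the lines $t$ past the first $M$
sites therefore acts as the identity on words. It follows that
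$\BB(t)|w\rangle=|w,n^{N-M}\rangle$. In $\CC(t)$ the lines $t$ pick up the word
$w$ again and must be transmitted through the other sites. Thus
$\SSS=\prod_j\prod_{i>M}b(t_j-z_i)\cdot\mathbf 1$, and the coefficient of
$d_1\cdots d_M$ at $s=t$ is
\begin{equation}\label{lead}
\theta(\eta)^M\prod_{j\ne l}b(t_j-t_l)^{-1}\cdot\mathbf 1 .
\end{equation}

\subsection*{(iv) Zeros of the norm}

Since $\det G_{n-2}\ne0$, the inner Bethe equations determine the inner roots
as holomorphic functions of $t$ near the given solution. Let $\Phi(t)$ and
$\Phi^*(t)$ be the resulting inner vectors. The outer equations take the form
$\EE^{n-1}_j=r(t_j)/y_j(t)=1$, which defines $y_j(t)$. Put
\[
K_{jl}=\frac{\partial\log y_j}{\partial t_l},\qquad
D(X)=\det(X_j\delta_{jl}-K_{jl}).
\]
At $X_j=r'(t_j)/r(t_j)$ the last matrix is the Schur complement of $G_{n-2}$ in
$G$. Hence $K$ is symmetric, and at these values
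\begin{equation}\label{schur}
\det G=D(X)\,\det G_{n-2}.
\end{equation}

For free variables $X_j$, let $\NN(X)$ be $\mean{\Phi^*(t)\,\SSS\,\Phi(t)}$,
where $\SSS$ is the polynomial of step (ii) at $s=t$, $r_j=y_j$ and
$d_j=y_jX_j$. It has degree at most one in each $X_j$. At $X_j=r'(t_j)/r(t_j)$
it equals $\mean{\psi^*\psi}$. We shall prove
\begin{equation}\label{step}
\NN(X)=\frac{\theta(\eta)^M\prod_j y_j}{\prod_{j\ne l}b(t_j-t_l)}\,
\mean{\Phi^*\Phi}\;D(X).
\end{equation}
Together with (\ref{schur}), the equations $y_j=r(t_j)$ and the induction
hypothesis, this gives (\ref{norm}).

Both sides of (\ref{step}) are continuous in $t$. We may therefore assume that
each $K_{jl}$ is either non-zero at $t$ or identically zero nearby. Join $j$ and
$l$ when $K_{jl}\ne0$, and let $\Xi$ be a connected component of this graph.
For $j\notin\Xi$, the function $y_j$ does not depend on the $t_l$ with
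$l\in\Xi$.

Take a vector $v$ with $v_j\ne0$ exactly for $j\in\Xi$. We claim that
\begin{equation}\label{zero}
\NN(X)=0\qquad\text{whenever}\quad X_j=(Kv)_j/v_j\quad\text{for all }j\in\Xi ,
\end{equation}
the other $X_j$ being arbitrary.

Let $s=t+\epsilon v$ with small $\epsilon\ne0$. By (i) there is a chain,
depending on $\epsilon$, with
\[
r(t_j)=y_j(t),\quad r(s_j)=y_j(s)\quad\text{for all }j,\qquad
r'(t_j)=y_j(t)X_j\quad\text{for }j\notin\Xi .
\]
For $j\notin\Xi$ the first two conditions coincide. Both $t$ and $s$, with their
inner roots, are admissible solutions for this chain.

We may also prescribe $r$ at one further generic point $u_0$. By (\ref{eig}),
the difference of the two eigenvalues at $u_0$ is an affine function of
$r(u_0)$. Its constant term is non-zero, because $\prod_jb(t_j-u)^{-1}$ and
$\prod_jb(s_j-u)^{-1}$ have different poles. Choose $r(u_0)$ so that the
eigenvalues differ. Orthogonality then gives
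\[
\mean{\Phi^*(s)\,\SSS(s,t)\,\Phi(t)}=0 .
\]
By (ii), the chain enters this equation only through $r_j$ and $d_j$, with
coefficients regular at $\epsilon=0$. As $\epsilon\to0$ we have
$d_j\to y_j(Kv)_j/v_j$ for $j\in\Xi$. This proves (\ref{zero}).

\subsection*{(v) Identification with the determinant}

Write $D=\prod_\Xi D_\Xi$ according to the blocks of $K$. Each $D_\Xi$ is
irreducible. Indeed, it has degree one in each variable, so two non-constant
factors would involve complementary sets of variables. For $j$ and $l$ in
different sets, compare the coefficients of $\prod_{i\in\Xi}X_i/(X_jX_l)$. This
gives $K_{jj}K_{ll}-K_{jl}^2=K_{jj}K_{ll}$, contrary to the connectedness of
$\Xi$.

The principal minors $\partial D_\Xi/\partial X_j$ are non-zero polynomials of
lower degree. None of them therefore vanishes at a generic point of the
hypersurface $D_\Xi=0$. At such a point the adjugate of the block is symmetric
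of rank one, with non-zero diagonal. So the block has a null vector $v$ without
zero entries, which means that $X_j=(Kv)_j/v_j$ on $\Xi$.

By (\ref{zero}), $\NN$ vanishes on the whole hypersurface and is divisible by
$D_\Xi$. It is then divisible by $D$, and the quotient is constant for reasons
of degree. The constant is the coefficient of $X_1\cdots X_M$, which is given by
(\ref{lead}). This proves (\ref{step}) for rational $\eta$.

\subsection*{(vi) Irrational crossing parameter}

Now all $m_\al$ are equal, so (\ref{bal}) holds for every nearby $\eta$.
The derivation of (\ref{sum}) is valid for all $\eta$. At fixed $N$, the
coefficients of the polynomial in $r_j,d_j$ are holomorphic in $(s,t,\eta)$ near
the given point, except for possible poles of bounded order on $s_j=t_j$.
By (ii) their polar parts vanish for rational $\eta$, and hence identically.

The inner roots are holomorphic in $(t,\eta)$, and the integration torus meets
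no pole for real $\eta$. Both sides of (\ref{step}) are thus defined and
continuous in $\eta$. They agree at rational $\eta$, and so at the given one.
This completes the proof of the theorem.

\subsection*{A form factor}

In addition to the hypotheses of the theorem, assume $\det G\ne0$ and
$z_1-z_i+\eta\notin\Gamma$ for all $i$. Let $P^\al$ project the first site onto
the colour $\al$ in the original basis. We use the standard device of
differentiating with respect to the twist. Since $\R(0)=1$,
\[
\kappa_\al\,\partial_{\kappa_\al}\TT(z_1)=P^\al\,\TT(z_1),\qquad
\Lambda(z_1)=\frac{\kappa_n}{\prod_jb(t_j-z_1)} .
\]
Differentiate $\TT(z_1)\psi=\Lambda(z_1)\psi$ along the solution and pair with
$\psi^*$. The terms containing the derivative of $\psi$ cancel, which leaves
$\mean{\psi^*P^\al\psi}=\mean{\psi^*\psi}\,d\log\Lambda(z_1)/d\log\kappa_\al$.

By (\ref{bae}), the derivative of the roots with respect to $\log\kappa_\al$ is
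$-G^{-1}\chi$, where $\chi^k_j=\delta_{k\al}-\delta_{k+1,\al}$. With the row
vector $\omega^k_j=\delta_{k,n-1}\,e(t_j-z_1)$, formula (\ref{norm}) gives
\begin{equation}\label{ff}
\mean{\psi^*P^\al\psi}=\mathcal P\,
\det\begin{pmatrix}G&-\chi\\ \omega&\delta_{\al n}\end{pmatrix}.
\end{equation}

\noindent\underline{Remark}: Solutions satisfying all these hypotheses exist in
every balanced sector. Let $z$ be generic and let the ratios
$\kappa_{k+1}/\kappa_k$ be small. For a colouring $I$, attach roots $t^k_i$,
$I_i\le k<n$, to the site $i$. Use the coordinates
\[
\xi^k_i=t^k_i-t^{k+1}_i\quad(k=I_i),\qquad
\xi^k_i=\frac{t^k_i-t^{k+1}_i}{t^{k-1}_i-t^k_i}\quad(k>I_i).
\]
Then (\ref{bae}) reads $\xi^k_i\,h^k_i(\xi)=\kappa_{k+1}/\kappa_k$, with $h^k_i$
holomorphic and non-zero at $\xi=0$. The implicit function theorem gives an
admissible solution with $\det G\ne0$ for each of the $N!/\prod_\al m_\al!$
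colourings. The same argument for the inner chains gives $\det G_k\ne0$.
By continuity, (\ref{norm}) also holds at every admissible limit of solutions
covered by the theorem, even if an inner determinant vanishes there.

\section{Conclusion}

The nested Bethe vectors of the elliptic $A^{(1)}_{n-1}$ face model, resolved
into $sl(2)$ blocks in \cite{ar}, have the Gaudin norm (\ref{norm}). This
extends the norm formula of the cyclic SOS model \cite{lt} to all ranks and to
irrational crossing parameters. It shows that the vectors are non-zero when the
Bethe equations are non-degenerate at each level, and it gives the form factor
(\ref{ff}).

The result has three limitations. The crossing parameter is real, which is what
makes the mean invariant. For $n\ge3$, solutions with a degenerate inner level
are covered only when they are limits of non-degenerate ones. The pairing is
that of the face model, and we have not computed the norm of the vectors
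obtained by summing over heights with the vertex--face intertwiners. That norm
and the form factors between different states are the natural next problems.

\begin{thebibliography}{99}
\bibitem{ms} J.~M.~Maillet, J.~Sanchez de Santos, \emph{Drinfel'd twists and
algebraic Bethe ansatz}, q-alg/9612012.
\bibitem{abfr} T.-D.~Albert, H.~Boos, R.~Flume, K.~Ruhlig, \emph{Resolution of
the nested hierarchy for rational $sl(n)$ models}, nlin/0002027.
\bibitem{ar} T.-D.~Albert, K.~Ruhlig, \emph{Polarization-free generators for the
Belavin model}, nlin/0007020.
\bibitem{belavin} A.~A.~Belavin, Nucl. Phys. B \textbf{180} (1981) 189.
\bibitem{konno} H.~Konno, \emph{Elliptic stable envelopes and finite-dimensional
representations of elliptic quantum group}, arXiv:1803.01540.
\bibitem{km} H.~Konno, K.~Motegi, \emph{Gelfand--Tsetlin bases for elliptic
quantum groups}, arXiv:2408.09712.
\bibitem{billey} E.~Billey, \emph{Algebraic nested Bethe ansatz for the elliptic
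Ruijsenaars model}, math/9806068.
\bibitem{hsy} B.-Y.~Hou, R.~Sasaki, W.-L.~Yang, \emph{Algebraic Bethe ansatz for
the elliptic quantum group $E_{\tau,\eta}(sl_n)$ and its applications},
hep-th/0303077.
\bibitem{gaudin} M.~Gaudin, \emph{La fonction d'onde de Bethe}, Masson, Paris,
1983.
\bibitem{korepin} V.~E.~Korepin, Commun. Math. Phys. \textbf{86} (1982) 391.
\bibitem{resh} N.~Yu.~Reshetikhin, Zap. Nauchn. Sem. LOMI \textbf{150} (1986)
196.
\bibitem{tv} V.~Tarasov, A.~Varchenko, \emph{Asymptotic solutions to the
quantized Knizhnik--Zamolodchikov equation and Bethe vectors}, Amer. Math. Soc.
Transl. Ser.~2 \textbf{174} (1996) 235.
\bibitem{hlprs1} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy,
N.~A.~Slavnov, \emph{Norm of Bethe vectors in models with $gl(m|n)$ symmetry},
arXiv:1705.09219.
\bibitem{hlprs2} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy,
N.~A.~Slavnov, \emph{Scalar products and norm of Bethe vectors for integrable
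models based on $U_q(\widehat{gl}_n)$}, arXiv:1711.03867.
\bibitem{lt} D.~Levy-Bencheton, V.~Terras, \emph{Algebraic Bethe ansatz approach
to form factors and correlation functions of the cyclic eight-vertex
solid-on-solid model}, arXiv:1212.0246.
\bibitem{szz} N.~Slavnov, A.~Zabrodin, A.~Zotov, \emph{Scalar products of Bethe
vectors in the 8-vertex model}, arXiv:2005.11224.
\bibitem{jmo} M.~Jimbo, T.~Miwa, M.~Okado, Lett. Math. Phys. \textbf{14} (1987)
123; Commun. Math. Phys. \textbf{116} (1988) 507.
\end{thebibliography}
\end{document}
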